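\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sheaf}{\mathcal{O}}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Terminal contractions to a smooth curve]{Terminal 3-fold contractions
to a smooth curve: a short proof of Tziolas' classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14J30, 14B05}

\begin{abstract}
Let $\Gamma$ be a smooth curve through an index 1 terminal point of a 3-fold
$X$, and let $S$ be the general hypersurface section containing $\Gamma$.
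Tziolas classified the terminal divisorial contractions onto $\Gamma$ when $S$
is $A_1$, $A_2$, $A_3$ or $D_{2n}$. We give a short proof of this
classification, using one weighted blow up and no minimal model theory. We also
correct the reducibility condition in the original statement.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The minimal model program simplifies a terminal 3-fold by divisorial
contractions and flips. The same operations, together with flops, make up the
links of the Sarkisov program. To use either program in practice one has to know
which subvarieties of a 3-fold are centers of terminal divisorial contractions.

Suppose that the center is a curve $\Gamma\subset X$. If the source of the
contraction is Gorenstein, then by Mori~\cite{Mo82} and Cutkosky~\cite{Cut88} it
is the ordinary blow up of a curve in the smooth locus of $X$. By
Kawamata~\cite{Kaw96}, $\Gamma$ never passes through a terminal quotient
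singularity. Tziolas~\cite{Tz03} took up the case of a smooth curve through a cDV
point, and sorted it by the general section $S$ of $X$ containing $\Gamma$. His
main result, Theorems 5.1 and 6.1 of~\cite{Tz03}, covers the cases in which $S$
is $A_1$, $A_2$, $A_3$ or $D_{2n}$, as well as one position of $\Gamma$ in each
$A_n$ and $D_n$. Further cases are in~\cite{Tz05a,Tz05b,Tz07}. His proof blows up
$\Gamma$, makes one of the two exceptional divisors $\Q$-Cartier by a small
modification, and contracts the other by the cone theorem. The singularities are
followed through these steps with a separate normal form for each case.

The closest work to ours is that of H.-K.~Chen, J.-J.~Chen and
J.~A.~Chen~\cite{CCC24}. They show that every terminal contraction to a smooth
curve is a weighted blow up in a suitable embedding. They classify these blow ups
by running a re-embedding algorithm through the possible equations of $X$. The
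idea that a weighted blow up is the required contraction once the lowest weight
part of the equation is irreducible is found there, and it is close to Kawakita's
comparison of valuations~\cite{Kaw01}. We claim neither this idea nor any new
contraction.

What we add is a short way from the hypothesis on $S$ to the answer. The leading
term of the gradient of the equation along $\Gamma$ can be read off from $S$. With
the Morse lemma, this reduces all the cases of Tziolas' classification to the two
equations
\[
yz+G(x,t)=0\qquad\text{and}\qquad x^2+z^dy+G(y,z,t)=0,\quad G\in(y,t)^2,
\]
where $\Gamma$ is the $z$-axis. No re-embedding is needed for either. The first
always has a terminal contraction. The second has one exactly when $G$ contains
one of the monomials $t^2$, $yt$, $zt^2$, $t^3$, as one computation in one chart
shows.

Proposition~\ref{blowup} constructs the only candidate for the contraction.
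Proposition~\ref{normalforms} gives the two equations, and
Proposition~\ref{criterion} the criterion. The classification is
Theorems~\ref{An} and~\ref{Dn}. The outside results that we use are standard
facts on Du Val and terminal singularities, inversion of adjunction, and Jaffe's
list of smooth curves on Du Val surfaces. All of them are also used
in~\cite{Tz03}. We do not need, and do not reprove, the general existence theorem
for canonical contractions \cite[Theorem 1.8]{Tz03}.

One part of the classification has to be corrected. (Our references
to~\cite{Tz03} are to the arXiv text of 2001.) Parts 5.1.2(b), 6.1.1(b) and
6.1.2(b)(ii) there say that no terminal contraction exists if a certain cubic
polynomial is reducible. This is false, by Examples~\ref{exA} and~\ref{exD}. The
right condition is that the polynomial be divisible by one particular linear
form, and this is what the computation in the proof of \cite[Theorem 6.1]{Tz03}
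actually yields. In 5.1.2(b) the coordinates must also be chosen so that the
monomial $yt$ is absent. We prove the two theorems in full with these
corrections, and with the exact index $n+1$ in place of the bounds $n+1$ and $2n$
of 5.1.1.

\section{Uniqueness and weighted blow ups}

We work over $\C$. Throughout, $X$ is a $\Q$-factorial terminal 3-fold of index 1,
$\Gamma\subset X$ is a smooth irreducible curve, and $P\in\Gamma$ is a singular
point of $X$. We work near $P$, so we take $X$ affine and $X-P$ smooth. We write
$S$ for the general hypersurface section of $X$ containing $\Gamma$, and
\[
R(\Gamma,X)=\bigoplus_{k\ge0}\I_{\Gamma,X}^{(k)}
\]
for the algebra of symbolic powers. We will use two standard results.

\begin{theorem}\label{standard}
\begin{enumerate}
\item Terminal 3-fold singularities are isolated, and those of index 1 are exactly
the isolated cDV points \cite[5.18, 5.38]{KM98}.
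\item If $P\in S$ is Du Val, then every exceptional divisor with center $P$ has
nonnegative discrepancy with respect to the pair $(X,S)$.
\end{enumerate}
\end{theorem}

The second statement is inversion of adjunction. The pair is plt near $P$ by
\cite[5.50]{KM98}, and its discrepancies are integers because $K_X+S$ is Cartier.

\begin{definition}
A \emph{terminal contraction} to $\Gamma$ is a projective birational morphism
$p:Y\to X$ such that $Y$ is $\Q$-factorial and terminal, the exceptional locus is
a prime divisor $E$ with $p(E)=\Gamma$, $-K_Y$ is $p$-ample, and $\rho(Y/X)=1$.
\end{definition}

The following fact is well known; see \cite[4.9]{KM92} and \cite[1.2]{Tz03}.

\begin{proposition}\label{unique}
If $p:Y\to X$ is a terminal contraction to $\Gamma$, then
$Y\cong\Proj R(\Gamma,X)$.
\end{proposition}

\begin{proof}
We have $K_Y=p^*K_X+aE$ with $a>0$. So $-E$ is $p$-ample and
$Y=\Proj\bigoplus_k p_*\sheaf_Y(-kE)$. Let $T$ be a general hyperplane section of
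$X$ and let $T'=p^{-1}(T)$. By Bertini's theorem both surfaces are smooth and
$E|_{T'}$ is reduced, and $K_{T'}=p^*K_T+aE|_{T'}$ by adjunction. The map $T'\to T$
is a nonempty sequence of point blow ups, the first of which has discrepancy 1.
Hence $a=1$.

The only divisor with center $\Gamma$ and discrepancy 1 is that of the ordinary
blow up of $\Gamma-P$. Indeed, any other one is exceptional over this smooth blow
up, with center in its exceptional divisor, and so has discrepancy at least 2.
Therefore $p_*\sheaf_Y(-kE)=\I^{(k)}_{\Gamma,X}$.
\end{proof}

Analytically at $P$ we write $X=(F=0)\subset\C^4$, with coordinates $x,y,z,t$ in
which $\Gamma$ has the ideal $I=(x,y,t)$. We denote by $F_i$ the part of $F$ of
degree $i$.

\begin{proposition}\label{blowup}
Let $m\ge2$ and $d\ge1$, and give $x,y,z,t$ the weights $1,m,0,1$. Suppose that
\begin{equation}\label{shape}
F=z^dy+\phi(x,t;z)+(\text{terms of weight}>m),
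\end{equation}
where $\phi$ is homogeneous of degree $m$ in $x,t$ and $\phi(x,t;0)\ne0$. Then:
\begin{enumerate}
\item $R(\Gamma,X)$ is generated in degrees at most $m$, and
$\pi:W=\Proj R(\Gamma,X)\to X$ is the blow up with these weights.
\item $W$ is normal, and is smooth outside the curve $C=\pi^{-1}(P)$. It has index
$m$ at one point $Q\in C$ and index 1 elsewhere.
\item Suppose that $P\in S$ is Du Val. Then a terminal contraction to $\Gamma$
exists if and only if $W-Q$ is terminal, and in that case it is $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ideal $\I^{(k)}_{\Gamma,X}$ is the saturation of $\I^k_{\Gamma,X}$ at $P$.
By faithful flatness we may therefore work in the analytic local ring of $X$. Let
$J_k$ be its ideal generated by the monomials of weight at least $k$, so that
$J_1=I$. By~\eqref{shape}, $F\equiv uy \pmod{(x,t)^m}$ with $u\notin I$. Hence
$y\in I^{(m)}$, and $I^k\subset J_k\subset I^{(k)}$ for all $k$. The graded ring
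\[
\bigoplus_k J_k/J_{k+1}=\C\{z\}[x,y,t]/(z^dy+\phi)
\]
is a domain, because $z^dy+\phi$ is linear in $y$ with coprime coefficients. So
$ab\in J_k$ and $a\notin I$ imply $b\in J_k$. It follows that $I^{(k)}=J_k$. The
algebra $\bigoplus J_k$ defines the weighted blow up, and it is generated by $x,t$
in degree 1 and by a copy of $y$ in each of the degrees $1,\dots,m$.

(2) Put
\[
\widetilde F=e^{-m}F(ex,e^my,z,et)\equiv z^dy+\phi \pmod e.
\]
The charts $x=1$ and $t=1$ of $W$ are the hypersurfaces $\widetilde F=0$. The chart
$y=1$ is the quotient of the hypersurface $W^\sharp=(\widetilde F|_{y=1}=0)$ by
$\mu_m$, acting on $(x,t,e,z)$ with weights $(1,1,-1,0)$. The fiber $C$ is the
curve $\phi(x,t;0)=0$ in $\p(1,m,1)$. Its complement is the ordinary blow up of
$X-P$ along $\Gamma-P$, which is smooth. Let $Q=(0:1:0)$ be the image of the origin
of $W^\sharp$. The $z$-axis meets $W^\sharp$ only at the origin, so $\mu_m$ acts
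freely elsewhere. Thus the three hypersurfaces are smooth in codimension 1, and $W$
is normal.

The exceptional locus is the prime divisor $E=(e=0)$, and $-E$ is $\Q$-Cartier and
$\pi$-ample. The formula $K_W=\pi^*K_X+E$ holds outside $C$, hence everywhere. The
divisor $E$ is Cartier outside $Q$. At $Q$, the multiple $kE$ is Cartier exactly
when $e^k$ is invariant, that is, when $m$ divides $k$.

(3) The condition is necessary by Proposition~\ref{unique}. Conversely, suppose
that $W-Q$ is terminal. The effective divisor $D=\pi^*S-E$ passes through $Q$,
because it is not Cartier there. Since $K_W+D=\pi^*(K_X+S)$,
Theorem~\ref{standard}.2 gives
\[
a(\Theta,W)=a(\Theta,X,S)+\operatorname{ord}_\Theta D>0
\]
for every divisor $\Theta$ with center $Q$. So $W$ is terminal. Finally, a prime
divisor $B\ne E$ on $W$ differs from $\pi^*\pi_*B$ by a rational multiple of $E$.
Hence $W$ is $\Q$-factorial and $\rho(W/X)=1$.
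\end{proof}

\section{Two normal forms for $\Gamma\subset X$}

\begin{definition}
Let $(F=0)$ be a hypersurface germ which contains $\Gamma$, is singular at $P$, and
is smooth along $\Gamma-P$. Let $s$ be a parameter on $\Gamma$ at $P$, and write the
gradient of $F$ along $\Gamma$ as
\[
\nabla F|_\Gamma=s^d(\eta+O(s)),\qquad \eta\ne0.
\]
We regard $\eta$ as a linear form on the tangent space at $P$. The integer $d\ge1$,
and $\eta$ up to a scalar, do not depend on the coordinates or on the equation. The
hyperplane $\eta=0$ is the limit of the tangent spaces of the hypersurface along
$\Gamma$.
\end{definition}

In any coordinates with $I=(x,y,t)$, the general section $S$ is given by
\begin{equation}\label{section}
t=\tau(x,y,z),\qquad \tau=\mu x+\lambda y+(\text{higher terms})\in(x,y),
\end{equation}
with $\lambda,\mu$ general. This is all that we use about its generality.

\begin{lemma}\label{gradient}
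Let $d,\eta$ be the invariants of $\Gamma\subset X$. There are coordinates with
$I=(x,y,t)$ in which $F\equiv z^dy\pmod{I^2}$, so that $\eta=y$. The invariants of
$\Gamma\subset S$ are $d$ and the restriction of $\eta$.
\end{lemma}

\begin{proof}
We have $F\equiv z^d(a_1x+a_2y+a_3t)\pmod{I^2}$, where the $a_i\in\C\{z\}$ do not
all vanish at $0$. After permuting $x,y,t$ we may take the bracket as the new $y$.
Substituting~\eqref{section}, we see that the equation of $S$ is congruent to
$z^dy$ modulo $(x,y)^2$.
\end{proof}

\begin{theorem}[Jaffe~\cite{Jaf92}]\label{jaffe}
Let $\Gamma$ be a smooth curve through a surface singularity of type $A$ or $D$. In
suitable formal coordinates $u,v,w$, the equation $g$ of the surface and a
parametrization of $\Gamma$ are as in one row of the following table.
\[
\begin{array}{l|l|l|l||l|l}
\text{Type}&\text{Range}&g&\Gamma&d&\eta\\ \hline
A_n&1\le k\le\frac{n+1}2&uv-w^{n+1}&(s^k,s^{n+1-k},s)&k&\\
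D_n&n\ge4&u^2+v^2w-w^{n-1}&(0,s,0)&2&w\\
D_{2k}&k\ge3&u^2+v^2w-w^{2k-1}&(0,s^{k-1},s)&k&v\\
D_{2k+1}&k\ge2&u^2+v^2w-w^{2k}&(s^k,0,s)&k&u
\end{array}
\]
\end{theorem}

We have added the last two columns by differentiating $g$. In the first row the
gradient is $(s^{n+1-k},s^k,-(n+1)s^n)$, so $\eta=u+v$ when $n=3$ and $k=2$.

On the minimal resolution, the curve of the first row meets the $k$-th exceptional
curve from one end of the chain. We say that $\Gamma$ is at an \emph{end} if $k=1$,
and in the \emph{middle} of $A_3$ if $n=3$ and $k=2$. For $D_n$ with $n\ge5$ we
follow~\cite{Tz03}: the pair has type $FD_l$ if $\Gamma$ meets the end of the long
arm of the dual graph, and type $FD_r$ if it meets a short arm. The second row is
$FD_l$ and the last two are $FD_r$. Indeed, the blow up of the origin has an $A_1$
point in the direction of the $v$-axis, which resolves to the end of the long arm,
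and a $D_{n-2}$ point (with $D_3=A_3$) in the direction of the $w$-axis.

\begin{proposition}\label{normalforms}
In the following cases there are coordinates with $I=(x,y,t)$ in which $F$ has the
stated form.
\begin{enumerate}
\item If $S$ is $A_n$ and $\Gamma$ is at an end, then $F=yz+G(x,t)$, where $G$ has
order $n+1$.
\item If $\Gamma\subset S$ is the middle of $A_3$, or is $D_4$, or is of type
$FD_l$, or is $D_{2k}$ of type $FD_r$, then
\begin{equation}\label{second}
F=x^2+z^dy+G(y,z,t),\qquad G\in(y,t)^2.
\end{equation}
Here $d=2$ in the first three cases and $d=k\ge3$ in the last.
\end{enumerate}
\end{proposition}

\begin{proof}
Start from the coordinates of Lemma~\ref{gradient}. The table gives $d$.

(1) Since $d=1$, the function $F(0,y,z,0)$ has a nondegenerate quadratic part. By
the Morse lemma with parameters $x,t$, a change of $y,z$ gives $F=yz+G(x,t)$. The
curve $\Gamma$ still lies in $x=t=0$, so it is a branch of $yz=0$ there, and we may
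assume that $I=(x,y,t)$. Let $m\ge2$ be the order of $G$. Substituting
\eqref{section} gives $y(z+h)+x^m\cdot(\text{unit})$ with $h\in(x,y)$. So $S$ is
$A_{m-1}$, and $m=n+1$.

(2) In each of these cases the linear form of $\Gamma\subset S$ does not divide the
quadratic part of $g$. By Lemma~\ref{gradient}, $y$ does not divide $F_2$. Since
$d\ge2$, $F_2$ does not involve $z$. So after a linear change of $x,t$ it contains
$x^2$. As $\partial F/\partial x\in I$, the equation $\partial F/\partial x=0$ has a
solution $x=\xi(y,z,t)$ with $\xi\in(y,t)$. Then
\[
F=(x-\xi)^2\cdot(\text{unit})+F(\xi,y,z,t),
\]
and $F(\xi,y,z,t)\equiv z^dy$ modulo $(y,t)^2$. Take a square root of the first
summand as the new $x$.
\end{proof}

\section{A criterion for terminality}

In the equation~\eqref{second} write
\[
G=q(y,t)+z\,r(y,t)+c(y,t)+(\text{terms of degree}\ge4),
\]
where $q$ and $r$ are quadratic forms and $c$ is a cubic form.

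\begin{proposition}\label{criterion}
Suppose that $X$ is given by~\eqref{second} with $d\ge2$, and that $P\in S$ is Du
Val. Then a terminal contraction $W\to X$ to $\Gamma$ exists if and only if $G$
contains at least one of the monomials
\[
t^2,\qquad yt,\qquad zt^2,\qquad t^3.
\]
In that case $R(\Gamma,X)$ is generated in degrees 1 and 2, and $W$ has a unique
non-Gorenstein point $Q$. It has index 2, and is the quotient of
\begin{equation}\label{cover}
x^2+z^d+q(e,t)+z\,r(e,t)+(\text{terms of degree}\ge4\text{ in }z,t,e)=0
\end{equation}
by the change of sign of $x,t,e$. If $q=0$, then $Q$ is the only singular point of
$W$.
\end{proposition}

\begin{proof}
Proposition~\ref{blowup} applies with $m=2$, and we have to examine $W$ along
$C-Q$. Let $\alpha,\beta,\gamma,\delta$ be the coefficients of the four monomials,
in the order listed. The curve $C$ is $x^2+\alpha t^2=0$, so $C-Q$ lies in the chart
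$t=1$. A monomial $y^it^jz^k$ of $G$ contributes $y^it^jz^ke^{2i+j-2}$ to
$\widetilde F$. This lies in $(z,e)^2$ unless $2i+j+k\le3$, and since $i+j\ge2$ the
exceptions are our four monomials. So the chart $t=1$ is
\[
x^2+\alpha+(\beta y+\delta)e+\gamma z+\psi(y,z,e)=0,\qquad \psi\in(z,e)^2,
\]
and $C$ is cut out on it by $z=e=0$. Its singular points on $C$ are the solutions of
\[
x=\alpha=\gamma=\beta y+\delta=0.
\]

If all four coefficients vanish, then $W$ is singular along $C$ and is not terminal.
Otherwise there is at most one solution, and there is none if $\beta=0$. At a
solution with $\beta\ne0$ the section $z=0$ has the nondegenerate quadratic part
$x^2+e(\beta y+\delta+\kappa e)$, for some $\kappa\in\C$. Such a point is an isolated
$cA_1$ point, so $W-Q$ is terminal.

In the chart $y=1$, the contribution of $y^it^jz^k$ has degree $2(i+j)+k-2$. This is
at most 3 only if $i+j=2$ and $k\le1$, and then the contribution is $e^it^jz^k$. This
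gives~\eqref{cover}.
\end{proof}

We name index 2 points according to Mori's classification~\cite{Mo85}. A terminal
point given by~\eqref{cover} has type $cA/2$ if the quadratic part in $x,t,e$ has
rank at least 2. It has type $cAx/2$ if the whole quadratic part is $x^2+z^2$, and
type $cD/2$ if the hypersurface~\eqref{cover} is a $cD$ point.

To state the criterion in other coordinates, let $V\subset\C^4$ be the kernel of the
quadratic form $F_2$. Then $V$, and the cubic form $F_3|_V$ up to a scalar, depend
only on $P\in X$. For if we multiply $F$ by a unit with value 1 at $P$, or make a
coordinate change tangent to the identity, then $F_3$ changes by a combination of
$F_2$ and its partial derivatives, and these vanish on $V$.

\section{The $A_n$ cases}

\begin{theorem}\label{An}
Suppose that the general section $S$ through $\Gamma$ is $A_n$ at $P$.
\begin{enumerate}
\item Let $\Gamma$ be at an end, as it must be if $n\le2$. Then a terminal
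contraction $W\to X$ to $\Gamma$ exists. The index of $W$ is $n+1$, and its only
non-Gorenstein point is the quotient singularity $\frac1{n+1}(1,1,-1)$, which is of
type $cA/(n+1)$. The algebra $R(\Gamma,X)$ is generated in degrees at most $n+1$.
\item Let $n=3$ and let $\Gamma$ be in the middle. Then $X$ can be written as
\[
x^2+y^2+f_{\le3}(y,z,t)+f_{\ge4}(y,z,t)=0,\qquad I=(x,y,t),
\]
with neither $y^2$ nor $yt$ in $f_{\le3}$. For any such equation the following are
equivalent:
\begin{enumerate}
\item a terminal contraction $W\to X$ to $\Gamma$ exists;
\item $P\in X$ is $cA_1$ or $cA_2$;
\item $y$ does not divide $f_{\le3}$.
\end{enumerate}
When they hold, $W$ has index 2, its only non-Gorenstein point is of type $cA/2$, and
$R(\Gamma,X)$ is generated in degrees 1 and 2.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{normalforms}, $F=yz+G(x,t)$, and Proposition~\ref{blowup}
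applies with $m=n+1$. We have
\[
\widetilde F=yz+e^{-m}G(ex,et).
\]
A singular point of $W$ on $C-Q$ satisfies $y=0$ and $G_m(x,t)=0$. So there are
finitely many, and the term $yz$ shows that they are $cA$ points. Hence $W-Q$ is
terminal. In the chart $y=1$ the equation eliminates $z$, so $W^\sharp$ is smooth
with coordinates $x,t,e$, and $Q$ is $\frac1m(1,1,-1)$.

(2) Use~\eqref{second} with $d=2$. Then $F_2=x^2+q(y,t)$, and $q\ne0$ because $S$ has
type $A$. Diagonalizing $q$ by a linear change of $y,t$ gives an equation of the
stated form. We show that each of (a), (b), (c) fails exactly when
\begin{equation}\label{bad}
\dim V=2\quad\text{and}\quad F_3|_V=0.
\end{equation}

For (a), keep the coordinates of~\eqref{second}, in which $F_3=z^2y+zr+c$. The space
$V$ contains the $z$-axis. If $F_3$ vanishes on $V$, then so does $y$, the coefficient
of $z^2$. Therefore~\eqref{bad} means that $V=(x=y=0)$ and that $y$ divides $F_3$.
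This says that $G$ contains none of $t^2,yt,zt^2,t^3$, and
Proposition~\ref{criterion} applies.

For (b), if $\dim V=1$ then $X$ is $cA_1$. If $\dim V=2$, the Morse lemma writes $X$
as $uv+h=0$, where $h$ is a function of order at least 3 on $V$ with cubic part
$F_3|_V$. This point is not $cA_1$, and it is $cA_2$ exactly when $F_3|_V\ne0$.

For (c), the quadratic part of the given equation does not involve $z$, since $d=2$.
So $f_{\le3}=\alpha t^2+f_3$, and~\eqref{bad} says that $\alpha=0$ and $y\mid f_3$.

Finally, $x^2+q(e,t)$ has rank at least 2, so $Q$ is $cA/2$ by~\eqref{cover}.
\end{proof}

The index in (1) agrees with a formula that Tziolas later obtained for
non-semistable extremal neighborhoods~\cite{Tz05b}. In \cite[Theorem 5.1]{Tz03} the
monomial $yt$ is allowed, and the place of (c) is taken by the condition that no
proper irreducible component of $f_{\le3}=0$ passes through the origin. The next
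example shows that both of our changes are needed.

\begin{example}\label{exA}
For $a=0,1$ let $X_a$ be given by
\[
x^2+y^2+yz^2+azt^2+t^5=0,
\]
and let $\Gamma$ be the $z$-axis. Near the origin $X_a$ is factorial and terminal, and
$\Gamma\subset S$ is the middle of $A_3$. There is a terminal contraction for $X_1$,
although $f_{\le3}=z(yz+t^2)$. There is none for $X_0$, although the substitution
$y\mapsto y+t$ turns $f_{\le3}$ into the irreducible polynomial
$y(2t+z^2)+t(t+z^2)$.
\end{example}

\begin{proof}
Completing the square in $y$ writes $X_a$ as $uv+h=0$, with $h=t^5-z^4/4+azt^2$. The
polynomial $h$ is irreducible, because its top part $t^5-z^4/4$ for the weights
$(z,t)=(5,4)$ is. So the origin is an isolated $cA$ point and $u$ is a prime element of
the coordinate ring. This ring becomes factorial when $u$ is inverted, so it is
factorial by Nagata's criterion. For the weights $(x,y,z)=(2,2,1)$ the equation of $S$
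has lowest part $x^2+y^2+yz^2$. Hence $S$ is $A_3$, and $\Gamma$ is in the middle
because $d=2$. Now apply Proposition~\ref{criterion}.
\end{proof}

\section{The $D_n$ cases}

\begin{theorem}\label{Dn}
Suppose that the general section $S$ through $\Gamma$ is $D_n$ at $P$, and that
$\Gamma\subset S$ is of type $FD_l$ if $n$ is odd. Then $X$ can be written as
\[
x^2+f_3(y,z,t)+f_{\ge4}(y,z,t)=0,\qquad I=(x,y,t),
\]
with $f_3$ a nonzero cubic form. For any such equation $\eta$ is a linear form in
$y,z,t$, and the following hold.
\begin{enumerate}
\item If $n\ge5$ and $\Gamma\subset S$ is of type $FD_l$, then there is no terminal
contraction to $\Gamma$.
\item Let $n=4$, or let $n\ge6$ be even and $\Gamma\subset S$ of type $FD_r$. Then a
terminal contraction $W\to X$ to $\Gamma$ exists if and only if $\eta$ does not divide
$f_3$. In particular it exists if $f_3$ is irreducible. When it exists, $W$ has exactly
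one singular point. This point has index 2, and is of type $cAx/2$ if $n=4$ and $cD/2$
if $n\ge6$. The algebra $R(\Gamma,X)$ is generated in degrees 1 and 2.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall how type $D$ is recognized \cite[4.25]{KM98}. An isolated double point of a
surface has type $D$ if and only if its quadratic part is a square $x^2$ and its cubic
part modulo $x$ is nonzero and not a cube. It is $D_4$ if and only if this binary cubic
has three distinct factors.

Use~\eqref{second}. If $q\ne0$, then the quadratic part $x^2+q(y,\mu x+\lambda y)$ of
the equation of $S$ has rank 2. So $q=0$, and the equation has the stated form. For
any equation of that form we have $V=(x=0)$ and $f_3=F_3|_V$, and $\eta$ does not
involve $x$ because $\partial F/\partial x$ vanishes on $\Gamma$. Hence the condition
$\eta\mid f_3$ is independent of the equation, and we may keep~\eqref{second}, where
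$\eta=y$. Since $q=0$ and $f_3(0,z,t)$ is a combination of $zt^2$ and $t^3$,
Proposition~\ref{criterion} reads
\[
\text{a terminal contraction exists}\iff y\nmid f_3.
\]
The binary cubic of $S$ is $f_3(y,z,\lambda y)$. In particular $f_3\ne0$.

(1) Here $d=2$, so $f_3=yz^2+rz+c$ and
\[
f_3(y,z,\lambda y)=y\bigl(z^2+r(1,\lambda)yz+c(1,\lambda)y^2\bigr).
\]
If $r^2-4yc$ were nonzero, this would have three distinct factors for general
$\lambda$, and $S$ would be $D_4$. So $r^2=4yc$. Then $y$ divides $r$, hence also $c$,
hence $f_3$.

(2) By Proposition~\ref{criterion}, only the type of $Q$ is left. If $n=4$, then $d=2$
and the quadratic part of~\eqref{cover} is $x^2+z^2$. So $Q$ is $cAx/2$. If $n\ge6$,
then $d\ge3$ and $f_3=zr+c$. Here $r\ne0$, since otherwise the binary cubic of $S$
would be a multiple of $y^3$. The quadratic part of~\eqref{cover} is $x^2$, and its
cubic part is $z\,r(e,t)$ or $z(r(e,t)+z^2)$. Neither is a cube, so a general
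hyperplane section of the isolated singularity~\eqref{cover} has type $D$. Hence $Q$ is
$cD/2$.
\end{proof}

The condition $\eta\mid f_3$ cannot be weakened to the reducibility of $f_3$.

\begin{example}\label{exD}
Let $\Gamma$ be the $z$-axis, and let $X$ be given by
\[
x^2+yz^2+zt^2+y^7=0\qquad\text{or}\qquad x^2+yz^4+zt^2+y^5=0.
\]
Then $X$ is factorial and terminal. The general section is $D_4$ in the first case, and
$D_8$ of type $FD_r$ in the second. In both cases $z$ divides $f_3$ and a terminal
contraction to $\Gamma$ exists.
\end{example}

\begin{proof}
Write the equation as $x^2+f=0$. The partial derivatives of $f$ vanish together only at
the origin. Moreover $f$ is weighted homogeneous, of degree 7 for the weights
$(y,z,t)=(1,3,2)$ in the first case, and of degree 5 for $(1,1,2)$ in the second. These
two facts show that $f$ is irreducible. By a theorem of Samuel
\cite[Chapter 1, Theorem 8.1]{Sam64}, the ring $\C[x,y,z,t]/(x^l+f(y,z,t))$ is
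factorial if $f$ is irreducible and weighted homogeneous, for positive integer weights,
of degree prime to $l$. So $X$ is factorial.

In the first case the binary cubic of $S$ is $yz(z+\lambda^2y)$, so $S$ is $D_4$. In
the second, the equation of $S$ has lowest part $x^2+\lambda^2y^2z+yz^4$ for the
weights $(x,y,z)=(7,6,2)$. So $S$ is $D_8$, and the type is $FD_r$ because $d=4$. In
particular $X$ has an isolated cDV point. Both equations contain $zt^2$, and
Proposition~\ref{criterion} gives the contraction.
\end{proof}

The table of Theorem~\ref{jaffe} also shows why the case $D_{2k+1}$ of type $FD_r$,
which is not covered in~\cite{Tz03} either, is different. There $\eta$ divides the
quadratic part of $g$, so $X$ has no equation of the form~\eqref{second}. For that case
see \cite{Tz05a,CCC24}.

\end{document}
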